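\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lq}[1]{\|#1\|_{L^q}}
\newcommand{\Lh}[1]{\|#1\|_{L^{q/2}}}

\title{Sharp pseudorandomness for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehard, Glock and Joos showed that a hypergraph with small codegrees has a matching on which prescribed weight functions, defined on edges or on tuples of edges, take roughly their expected values. We construct a random matching for which all such weight functions are essentially as well concentrated as under independent sampling of the edges. In every uniformity, this gives the optimal exponents in the trade-off between the accuracy and the number of weight functions. It also removes the bound on the number of edges, needs only Pippenger's codegree condition, and answers a question of Gould and Kelly.
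\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} $\cH$ is given by a finite set $V(\cH)$ of vertices and a family $E(\cH)$ of $r$-subsets of $V(\cH)$, its edges. A \emph{matching} is a set of edges no two of which meet. We write $\Delta(\cH)$ for the largest number of edges containing a vertex, and $\Delta^c(\cH)$ for the largest number containing a pair of distinct vertices.

Many constructions of designs, decompositions and rainbow subgraphs start from a large matching in an auxiliary hypergraph, and their later stages need this matching to look random. If the degrees are about $\Delta$, the natural benchmark is the random set that contains each edge independently with probability $1/\Delta$. This set is typically far from being a matching. Our aim is to show that a matching can nevertheless obey essentially the same concentration inequalities.

We recall what is known about the size of matchings in Section~\ref{sec:size}, and about their pseudorandomness in Section~\ref{sec:EGJ}. Our results are stated in Section~\ref{sec:results}.

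\subsection{Almost perfect matchings}\label{sec:size}
Following R\"odl~\cite{Rodl} and Frankl and R\"odl~\cite{FR}, Pippenger (see~\cite{PS}) proved that an $r$-graph with degrees $(1+o(1))\Delta$ and codegrees $o(\Delta)$ has a matching that misses only an $o(1)$-fraction of the vertices. For $\Delta$-regular $r$-graphs with $r\ge3$ and codegrees at most $\Delta^{1-\delta}$, the nibble method bounds this fraction by $\Delta^{-\delta/(r-1)+o(1)}$, as shown by Alon, Kim and Spencer~\cite{AKS}, Kostochka and R\"odl~\cite{KR} and Vu~\cite{Vu}. Kang, K\"uhn, Methuku and Osthus~\cite{KKMO} raised $1/(r-1)$ by a term of order $r^{-3}$ when $r\ge4$ and the number of vertices is not too large. Gould and Kelly~\cite{GK} made use of all the higher codegrees: if the degrees are $(1\pm1/B)\Delta$, and any $j\ge2$ vertices lie in at most $\Delta B^{-\max\{2,j-1\}}$ edges, then the fraction is at most $B^{-1+o(1)}$ times a power of $\log\Delta$.

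\subsection{The Ehard--Glock--Joos theorem}\label{sec:EGJ}
Kahn~\cite{Kahn} proved a fractional version of Pippenger's theorem that controls boundedly many weighted sums, and Alon and Yuster~\cite{AY} found matchings that almost cover each of many given vertex sets. A much more flexible notion is due to Ehard, Glock and Joos~\cite{EGJ}, whose terminology we adopt.

An \emph{$\ell$-tuple weight function} is a map $\omega\colon\binom{E(\cH)}{\ell}\to\mathbb{R}_{\ge0}$, which we always assume is not identically zero. For $\ell=1$ we just call it a \emph{weight function}. It is \emph{clean} if it is supported on matchings. For $E'\subseteq E(\cH)$ let $\omega(E'):=\sum_{S\subseteq E'}\omega(S)$, and for $j\in[\ell]$ let $\|\omega\|_j:=\max_{|J|=j}\sum_{S\supseteq J}\omega(S)$.

\begin{theorem}[Ehard, Glock and Joos~\cite{EGJ}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $r\ge2$, $L\ge1$ and $\eps:=\delta/(50L^2r^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be an $r$-graph with at most $\exp(\Delta^{\eps^2})$ edges, $\Delta(\cH)\le\Delta$ and $\Delta^c(\cH)\le\Delta^{1-\delta}$. For $\ell\in[L]$, let $\cW_\ell$ consist of at most $\exp(\Delta^{\eps^2})$ clean $\ell$-tuple weight functions $\omega$, each satisfying
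\begin{equation}\label{eq:heavy}
\omega(E(\cH))\ge\|\omega\|_j\Delta^{j+\delta}\quad\text{for all }j\in[\ell].
\end{equation}
Then some matching $\cM$ has $\omega(\cM)=(1\pm\Delta^{-\eps})\omega(E(\cH))/\Delta^\ell$ for all $\ell\in[L]$ and $\omega\in\cW_\ell$.
\end{theorem}

Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} obtained a version for conflict-free matchings, again with small exponents. The theorems of~\cite{GK,KKMO} have much better error terms, but they only control vertex sets or vertex weights. Gould and Kelly~\cite[Section~1.3]{GK} asked whether their bound can be combined with the notion of pseudorandomness in Theorem~\ref{thm:EGJ}.

\subsection{Sharp pseudorandomness}\label{sec:results}
We begin with weight functions on single edges. The following theorem places no restriction on the size of $\cH$, and for fixed $\eta$ its codegree condition is that of Pippenger. Up to the constant $c$, its condition on $\cW$ is what Chernoff's bound and a union bound require for independent sampling.

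\begin{theorem}\label{thm:simple}
For every $r\ge2$ there are $c,\eta_0>0$ such that the following holds for $0<\eta\le\eta_0$. Let $\cH$ be an $r$-graph with $\Delta(\cH)\le\Delta$ and $\Delta^c(\cH)\le\Delta\,\eta^{\max\{2,r-1\}}\log^{-11r}(1/\eta)$. Let $\cW$ be a finite set of weight functions with
\[
\sum_{\omega\in\cW}\exp\Big(-\frac{c\eta^2\,\omega(E(\cH))}{\Delta\max_e\omega(e)}\Big)\le\frac1{10}.
\]
Then some matching $\cM$ has $\omega(\cM)=(1\pm\eta)\omega(E(\cH))/\Delta$ for all $\omega\in\cW$.
\end{theorem}

For tuples, we obtain the following strengthening of Theorem~\ref{thm:EGJ}.

\begin{theorem}\label{thm:tuples}
Let $\delta\in(0,1]$, $r\ge2$ and $L\ge1$, let $\eps,\kappa>0$ satisfy
\begin{equation}\label{eq:region}
\kappa<\min\{\delta-2\eps,\ (\delta-\eps)/L\},
\end{equation}
and let $\Delta$ be sufficiently large. Put $D:=\Delta$ if $\eps<\delta/(r-1)$, and $D:=(1+\Delta^{-\delta/(2r)})\Delta$ otherwise. Let $\cH$ be an $r$-graph with $\Delta(\cH)\le\Delta$ and $\Delta^c(\cH)\le\Delta^{1-\delta}$. For $\ell\in[L]$, let $\cW_\ell$ consist of at most $\exp(\Delta^\kappa)$ clean $\ell$-tuple weight functions satisfying~\eqref{eq:heavy}. Then some matching $\cM$ has
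\begin{equation}\label{eq:goal}
\omega(\cM)=(1\pm\Delta^{-\eps})\,\omega(E(\cH))/D^\ell\quad\text{for all $\ell\in[L]$ and $\omega\in\cW_\ell$.}
\end{equation}
\end{theorem}

Apart from its boundary, the region~\eqref{eq:region} is best possible for all $\delta$, $r$ and $L$.

\begin{prop}\label{prop:sharp}
Suppose that $\eps,\kappa>0$ and $\kappa>\min\{\delta-2\eps,(\delta-\eps)/L\}$. For every large even $\Delta$ there are $\cH$ and $\cW_1,\dots,\cW_L$ as in Theorem~\ref{thm:tuples} for which \eqref{eq:goal} fails for every matching $\cM$ and every $D\in[\Delta,2\Delta]$.
\end{prop}

For $r\le3$, condition~\eqref{eq:region} always gives $D=\Delta$. For $r\ge4$ we do not know whether one can take $D=\Delta$ throughout the range $\delta/(r-1)\le\eps<\delta/2$. Already for $\omega\equiv1$, this is the problem of improving the exponents in Section~\ref{sec:size}, which we do not do here. Our results also do not subsume those of~\cite{GK,KKMO} on vertex sets. For instance, \cite{GK} allows smaller sets and bounds their number only locally.

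Both theorems come from one probability distribution, which does not depend on the weight functions. Let $x\colon E(\cH)\to\mathbb{R}_{\ge0}$. For a vertex set $T$ let $\deg_x(T):=\sum_{e\supseteq T}x(e)$, and for an edge set $S$ let $x^S:=\prod_{e\in S}x(e)$. Given an $\ell$-tuple weight function $\omega$ and $q\ge2$, define
\[
\mu_j:=\max_{|J|=j}\sum_{S\supseteq J}\omega(S)x^{S\setminus J}\quad(0\le j\le\ell),\qquad
\mu_*:=\max_{j\in[\ell]}\mu_j,\qquad R:=\sum_{j\in[\ell]}q^j\mu_j.
\]
If each edge $e$ is sampled independently with probability $x(e)$, then the weight of the sample has mean $\mu_0$. By a theorem of Schudy and Sviridenko~\cite{SS}, its deviation from $\mu_0$ has $L^q$-norm $O(\sqrt{q\mu_0\mu_*}+R)$. Our main result recovers this bound for a matching, up to a small bias and a logarithm in the last term.

\begin{theorem}\label{thm:main}
For all $r\ge2$ and $L\ge1$ there are $C,\gamma_0>0$ such that the following holds for $0<\gamma\le\gamma_0$ and $0<\beta\le\gamma^2$. Let $\cH$ be an $r$-graph and let $x\colon E(\cH)\to\mathbb{R}_{\ge0}$ satisfy
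\begin{equation}\label{eq:hyp}
\deg_x(v)\le1-\gamma\qquad\text{and}\qquad\deg_x(T)\le\beta\gamma^{\max\{|T|-3,0\}}\log^{-10r}(1/\beta)
\end{equation}
for all vertices $v$ and all vertex sets $T$ with $2\le|T|\le r$. Then there is a random matching $\cM$ in $\cH$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\pr[S\subseteq\cM]\le C^{|S|}x^S$ for every $S\subseteq E(\cH)$.
\item $\pr[S\subseteq\cM]=(1\pm\beta)x^S$ for every matching $S$ with $|S|\le L$.
\item For every $\ell\in[L]$, every clean $\ell$-tuple weight function $\omega$ and every $q\ge2$,
\[
\Lq{\omega(\cM)-\mu_0}\le\beta\mu_0+C\sqrt{q\mu_0\mu_*}+CR\log(2+\mu_0/R).
\]
If $\ell=1$, then the term $\beta\mu_0$ can be replaced by $\beta^L\mu_0$.
\end{enumerate}
\end{theorem}

For $\ell=1$ the logarithm can be dropped, because $R\log(2+\mu_0/R)=O(R+\sqrt{R\mu_0})$. In the setting of Gould and Kelly with $B$ large, \eqref{eq:hyp} holds for $\gamma=B^{-1}\log^{6r}B$, $\beta=\gamma^2$ and $x\equiv(1-2\gamma)/\Delta$. Thus Theorem~\ref{thm:main} answers their question.

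Section~\ref{sec:prelim} states the two results that we use as black boxes. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:apps} contains two applications.

\section{Preliminaries}\label{sec:prelim}

All probability spaces are finite, and $\Lq{Z}:=(\ex|Z|^q)^{1/q}$. Unless stated otherwise, implicit constants depend only on $r$ and $L$.

Let $Z$ be a function of independent random variables $\xi=(\xi_1,\dots,\xi_n)$. Let $Z_i'$ be its value after $\xi_i$ is \emph{resampled}, that is, replaced by an independent copy. Put $\V(Z):=\sum_i\ex[(Z-Z_i')^2\mid\xi]$.

\begin{theorem}[Boucheron, Bousquet, Lugosi and Massart~{\cite[Theorem~2]{BBLM}}]\label{thm:BBLM}
For every $q\ge2$ we have $\Lq{Z-\ex Z}\le4\sqrt{q\Lh{\V(Z)}}$.
\end{theorem}

If $\V(Z)\le s^2$ always and $\lambda\ge16s$, then Markov's inequality with $q=\lambda^2/(128s^2)$ gives
\begin{equation}\label{eq:tail}
\pr[|Z-\ex Z|\ge\lambda]\le\exp(-\lambda^2/(128s^2)).
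\end{equation}

Now consider a family of \emph{bad events}, each determined by a specified set of the variables. For any event $A$ determined by a set of variables, let $N(A)$ be the number of bad events that share a variable with it. We write $\pr^*$, $\ex^*$ and $\Lq{\cdot}^*$ when we condition on the event that no bad event occurs. We need the following form of the local lemma.

\begin{theorem}[Haeupler, Saha and Srinivasan~\cite{HSS}]\label{thm:HSS}
Let $\lambda\in(0,1)$, and suppose that $\pr[B]\le\lambda(1-\lambda)^{N(B)}$ for every bad event $B$. Then with positive probability no bad event occurs, and $\pr^*[A]\le(1-\lambda)^{-N(A)}\pr[A]$ for every event $A$.
\end{theorem}

For $d\ge10$, call the bad events \emph{$d$-tame} if each has probability at most $d^{-7}$ and uses at most $d$ variables, and each variable is used by at most $d$ of them. In this case Theorem~\ref{thm:HSS} applies with $\lambda=2d^{-7}$, and so
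\begin{equation}\label{eq:HSS}
\ex^*F\le\exp(3Nd^{-6})\,\ex F\quad\text{whenever $F\ge0$ is determined by at most $N$ variables.}
\end{equation}

\section{Proof}\label{sec:proof}

We start with an outline of the proof of Theorem~\ref{thm:main}. We turn $x$ into the indicator function of a matching by a sequence of random steps. The first steps make the support sparse by repeated halving, an idea that goes back to Alon~\cite{Alon}. The others are nibble rounds in which the surviving edges are reweighted so that their expected weights do not change, as in~\cite{FGKMT}. In each step we use the local lemma to condition on all degrees and codegrees behaving well. Jain and Pham~\cite{JP} iterated such a conditioning to construct spread distributions. The weight functions play no part in the construction.

Two further ideas give the concentration. First, \eqref{eq:HSS} says nothing about a weight function with huge support. We replace such a function by a small random sample of its terms, and deduce that the conditioning hardly changes $L^q$-norms. Second, instead of tracking the partial derivatives of a tuple weight function, which would need a union bound, we bound its variance through a version of~(i). To obtain~(i), we let the vertices sleep at first and wake up slowly and independently, and we match only vertices that are awake. The sleeping vertices play a role similar to that of the random vortex in~\cite{SSS}.

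We prove three lemmas first. The first one deals with the conditioning.

\begin{lemma}\label{lem:transfer}
Suppose that the bad events are $d$-tame. Let $Z=\sum_Sa_SX_S$, where $a_S\ge0$, and each $X_S$ takes values in $[0,d]$ and is determined by at most $d$ variables. Let $a:=\sum_Sa_S$. Then for all $q\ge2$ and $z\in\mathbb{R}$,
\[
|\ex^*Z-\ex Z|\le a/d\qquad\text{and}\qquad\Lq{Z-z}^*\le2\Lq{Z-z}+8a/d.
\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:HSS} applied to $X_S$ and to $d-X_S$. For the second, assume that $a>0$ and let $n:=\lceil qd^4\rceil$. Choose indices $S_1,\dots,S_n$ independently, taking $S$ with probability $a_S/a$, and put $\hat Z:=\frac an\sum_iX_{S_i}$. For a fixed outcome $\xi$, the variable $\hat Z$ has mean $Z$ and $\V(\hat Z)\le a^2d^2/n$. Hence $\Lq{\hat Z-Z}\le4a/d$ by Theorem~\ref{thm:BBLM}. For fixed indices, $\hat Z$ is determined by at most $nd\le2qd^5$ variables. By Jensen's inequality and~\eqref{eq:HSS},
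\[
\Lq{Z-z}^*\le\Lq{\hat Z-z}^*\le\eul^{6/d}\Lq{\hat Z-z}\le2\big(\Lq{Z-z}+4a/d\big).\qedhere
\]
\end{proof}

From now on, fix $\cH,x,\omega,q$ as in Theorem~\ref{thm:main}, and let
\[
\alpha:=1/(8r),\qquad\sigma:=\alpha^2,\qquad\rho:=1-\sigma,\qquad\Lambda:=\log(1/\beta).
\]
Since $\gamma_0$ is small, $\Lambda$ is large in terms of $r$ and $L$. Let $m$ be minimal with $\rho^m\le\gamma/8$. Then $\rho^m\ge\gamma/9$ and $m=O(\Lambda)$.

We will divide the weight of each edge among the rounds in which it may be chosen. So let $\cF:=E(\cH)\times\{0,\dots,m\}$, and regard $(e,t)\in\cF$ as a copy of the edge $e$ with \emph{time} $t$. The notions of a matching, $\deg_y$ and $y^S$ extend to $\cF$ and to functions $y\colon\cF\to\mathbb{R}_{\ge0}$. Define
\[
P(y):=\sum_S\omega(S)y^S,\qquad Q_k(y):=\sum_{f\in\cF\text{ of time}\ \ge k}y(f)\,(\partial_fP(y))^2.
\]
Here $S$ ranges over the matchings of size $\ell$ in $\cF$, the weight $\omega(S)$ ignores the times, and $\partial_f$ is the derivative with respect to $y(f)$. Let $P_{i,k}(y)$ be the part of $P(y)$ coming from those $S$ in which at least $i$ edges have time at least $k$. In particular, $P_{0,k}=P$.

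Call a random function $y$ \emph{$K$-spread} if we always have $\deg_y(v)\le3$ for all $v$, and
\[
\ex[y^A]\le\prod_{(e,t)\in A}K\rho^tx(e)\quad\text{for every matching }A\subseteq\cF.
\]

\begin{lemma}\label{lem:moments}
Let $y$ be $K$-spread with $K=O(1)$. For all $k\ge0$ and $i\in\{0,1,2\}$, we have $\ex P_{i,k}(y)=O(\rho^{ik}\mu_0)$ and
\[
\Lq{P_{i,k}(y)}=O(\rho^{ik}\mu_0+R),\qquad\Lh{Q_k(y)}=O(\rho^k\mu_0\mu_*+R^2/q).
\]
\end{lemma}

\begin{proof}
Let $\bar x(e,t):=K\rho^tx(e)$. Summing over the times gives
\begin{equation}\label{eq:xbar}
P_{i,k}(\bar x)=O(\rho^{ik}\mu_0)\qquad\text{and}\qquad\sum_{S\supseteq J}\omega(S)\bar x^{S\setminus J}=O(\mu_{|J|})
\end{equation}
for all $J\subseteq\cF$ with $|J|\le\ell$. This proves the bound on the expectation.

Next we reduce to the case of a random matching. Given $y$, mark each $f$ independently with probability $y(f)/(6rL)$. Let $z$ be the indicator function of the set of marked edges that meet no other marked edge. Then $\ex[z^A]\le\bar x^A$ for \emph{every} $A\subseteq\cF$, since $z^A=0$ unless $A$ is a matching. Conversely, $\ex[z^S\mid y]\ge\frac12(6rL)^{-\ell}y^S$ for every matching $S$ of size $\ell$. Hence $P_{i,k}(y)=O(\ex[P_{i,k}(z)\mid y])$. Moreover, by the Cauchy--Schwarz inequality,
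\[
\big(y(f)\partial_fP(y)\big)^2=O\big(\ex[z(f)\partial_fP(z)\mid y]^2\big)=O\big(y(f)\,\ex[z(f)(\partial_fP(z))^2\mid y]\big),
\]
so $Q_k(y)=O(\ex[Q_k(z)\mid y])$. By Jensen's inequality it suffices to prove the two norm bounds for $z$.

For this we use a standard moment estimate (see~\cite{JOR}). Let $F=\sum_sh_sz^{B_s}$ with $h_s\ge0$ and $|B_s|\le2L$, and let $n:=\lceil q\rceil$. Expanding $\ex[F^n]$ and summing over one index at a time gives
\[
\Lq{F}\le\max_{|A|\le2Ln}\sum_sh_s\,\bar x^{B_s\setminus A}.
\]
Fix such a set $A$. It has $O(q^j)$ subsets of size $j\le\ell$, so \eqref{eq:xbar} yields
\begin{equation}\label{eq:meetA}
\sum_{S\colon S\cap A\ne\emptyset}\omega(S)\bar x^{S\setminus A}=O(R).
\end{equation}
Together with the first part of~\eqref{eq:xbar}, this proves the bound for $P_{i,k}(z)$.

Finally, $Q_k(z)=\sum\omega(S)\omega(S')z^{S\cup S'}$, where we sum over all triples $(S,f,S')$ in which $f\in S\cap S'$ has time at least $k$. Consider first the triples with $(S\cup S')\cap A=\emptyset$. By~\eqref{eq:xbar} with $J=S\cap S'$, summing over $S'$ gives a factor $O(\mu_*)$. Summing over $S$ and $f$ then gives a factor $O(\rho^k\mu_0)$. For the other triples we may assume by symmetry that $S\cap A\ne\emptyset$. Given $S$ and $f$, the set $J=S'\cap(S\cup A)$ contains $f$, so there are $O(q^{j-1})$ choices of size $j$ for it. Thus summing over $S'$ gives a factor $O(R/q)$, and summing over $S$ and $f$ gives a factor $O(R)$ by~\eqref{eq:meetA}.
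\end{proof}

The third lemma describes a single round of the nibble. Let $a\colon E(\cH)\to\mathbb{R}_{\ge0}$ satisfy $\deg_a(v)\le\alpha$ for all $v$, and order the edges of positive weight. An edge $g$ \emph{threatens} $e$ if it precedes and meets $e$. Define recursively
\[
p(e):=a(e)\Big/\prod_{g\text{ threatens }e}(1-p(g)).
\]
By induction the product is at least $1-2r\alpha\ge1/2$, so $a\le p\le2a$. \emph{Sample} each edge $e$ independently with probability $p(e)$, and let $\xi_e$ be the indicator of this event. The \emph{$a$-bite} $\cN$ consists of the sampled edges that are threatened by no sampled edge. It is a matching, and $\pr[e\in\cN]=a(e)$.

Call a sampled edge a \emph{candidate} if at most one sampled edge threatens it. Every vertex lies in at most two candidates. A resampling \emph{affects} a vertex $v$ if it changes the set of edges of $\cN$ that contain $v$.

\begin{lemma}\label{lem:bite}
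Suppose in addition that $\deg_a(T)\le c\le1$ whenever $|T|=2$. For a matching $A$ and a vertex set $W$ disjoint from $V(A)$, let $\pi(A,W):=\pr[A\subseteq\cN,\ W\cap V(\cN)=\emptyset]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $|A|,|W|\le rL$, then $\pi(A,W)=(1+O(c))\,a^A\prod_{v\in W}(1-\deg_a(v))$.
\item For all $A$ and $W$, we have $\pi(A,W)\le4^{|A|}a^A\prod_{v\in W}\exp(-\deg_a(v)/(2r))$.
\item Resampling one variable affects at most $r(r+1)$ vertices. For every outcome $\xi$ and every vertex $v$, we have $\sum_g\pr[\text{resampling $\xi_g$ affects $v$}\mid\xi]\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be a matching of size $O(1)$. Then $\pr[B\subseteq\cN]=p^B\prod_g(1-p(g))$, where $g$ ranges over the edges that threaten some edge of $B$. The same formula gives $a^B$ if each $g$ is repeated once for every edge of $B$ that it threatens. The edges meeting two edges of $B$ have total weight $O(c)$, so $\pr[B\subseteq\cN]=(1+O(c))a^B$.

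For $W'\subseteq W$, it follows that $\pr[A\subseteq\cN,\ W'\subseteq V(\cN)]=(1+O(c))a^A\sum_Ba^B$. Here $B$ ranges over the matchings that avoid $V(A)$, cover $W'$, and consist of edges meeting $W'$. Those $B$ in which one edge covers two vertices of $W'$ contribute $O(c)$ to the sum. The others are the terms in the expansion of $\prod_{v\in W'}\deg_a(v)$ whose edges avoid each other and $V(A)$, and the remaining terms of this expansion also contribute $O(c)$. Hence $\sum_Ba^B=\prod_{v\in W'}\deg_a(v)+O(c)$. Now (a) follows by inclusion--exclusion, as the product in (a) is bounded away from zero.

(b) Let $F$ be the set of edges meeting $W$, so that $a(F)\ge\sum_{v\in W}\deg_a(v)/r$. For an edge $g$, let $h_g\le r\alpha$ be the $a$-weight of the edges of $F$ that meet $g$. Condition on all edges of $A$ being sampled, which has probability at most $2^{|A|}a^A$, and reveal the variables in order. At any moment, let $U$ be the $a$-weight of the unrevealed edges of $F$ that meet no revealed sampled edge. Let $\Theta:=0$ if a revealed edge of $F$ lies in $\cN$, and $\Theta:=\eul^{-U}$ otherwise. Then $\Theta$ starts at $\eul^{-a(F)}$ and ends as the indicator of the event $W\cap V(\cN)=\emptyset$.

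Consider the step that reveals $g$. If $g$ is counted in $U$, then $\Theta$ is multiplied in expectation by $(1-p(g))\eul^{a(g)}\le1$. If $g\in A$, the factor is at most $\eul^{h_g}\le2$. Otherwise the expected factor is at most $1+p(g)(\eul^{h_g}-1)\le\exp(4a(g)h_g)$. Since $\sum_ga(g)h_g\le r\alpha\,a(F)=a(F)/8$, the final expectation is at most $2^{|A|}\eul^{-a(F)/2}$.

(c) Switching $\xi_g$ from $0$ to $1$ can add only $g$ to $\cN$, and it removes at most $r$ edges. This gives the first claim. Such a switch affects $v$ only if $g$ contains $v$ or meets the edge of $\cN$ covering $v$. These $g$ have total $p$-weight at most $2r\alpha\le1$. A switch from $1$ to $0$ affects $v$ only if $g$ is the edge of $\cN$ covering $v$, or $g$ is the sampled edge threatening a candidate at $v$. There are at most three such $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $x\not\equiv0$. We construct $\cM$ in Steps~1--3, without reference to $\omega$ or $q$.

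\begin{step}\emph{Sparsification.}\end{step}

In this step all edges have time $0$. Let $\zeta_0$ be the largest power of two with $\zeta_0\le\beta^{10rL}$. Choose a power of two $\zeta_*\le\zeta_0\min\{x(e):x(e)>0\}$, and round each weight down to a multiple of $\zeta_*$. This changes $P$ from $\mu_0$ to $(1\pm L\zeta_0)\mu_0$.

Then do the following for $\zeta=\zeta_*,2\zeta_*,\dots,\zeta_0/2$. We are given weights $y$ that are multiples of $\zeta$, with $\deg_y(v)\le1$ for all $v$. Obtain $y'$ by adding $\pm\zeta$, with independent uniform signs, to every weight that is an odd multiple of $\zeta$. For each non-empty vertex set $T$ with $\deg_y(T)>0$, declare the event $\deg_{y'}(T)>\deg_y(T)+\zeta^{1/3}$ to be bad. This event uses at most $1/\zeta$ signs, and $\V(\deg_{y'}(T))\le4\zeta$. By~\eqref{eq:tail}, its probability is at most $\exp(-\zeta^{-1/3}/512)$. Each sign is used at most $2^r$ times, so the bad events are $(1/\zeta)$-tame. We condition on none of them occurring and replace $y$ by $y'$.

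In total, each degree and codegree increases by $O(\zeta_0^{1/3})=O(\beta^{3r})$, whereas $\gamma$ and the codegree bounds in~\eqref{eq:hyp} are at least $\beta^r$. So the procedure is well defined, and the final weights $x'$ are multiples of $\zeta_0$ satisfying
\begin{equation}\label{eq:sparse}
\deg_{x'}(v)\le1-\gamma/2,\qquad\deg_{x'}(T)\le2\beta\gamma^{\max\{|T|-3,0\}}\Lambda^{-10r}\quad(2\le|T|\le r).
\end{equation}
By~\eqref{eq:HSS}, each iteration has $\ex^*[y'^A]\le\exp(3|A|\zeta^6)y^A$. Hence all the weight vectors in this step, including $x'$, are $2$-spread.

In one iteration, before the conditioning, $\ex P(y')=P(y)$ because $P$ is multilinear. Also $\V(P(y'))=O(\zeta Q_0(y))$, since $y'\le2y$ and only weights of size at least $\zeta$ are changed. Apply Theorem~\ref{thm:BBLM} and Lemma~\ref{lem:transfer} with $a_S=\omega(S)y^S$ and $X_S=y'^S/y^S$, omitting all $S$ with $y^S=0$. Given $y$, we obtain $|\ex^*P(y')-P(y)|\le\zeta P(y)$ and
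\[
\Lq{P(y')-P(y)}^*=O\big(\sqrt{q\zeta Q_0(y)}+\zeta P(y)\big).
\]
Now average over $y$ using Lemma~\ref{lem:moments}, and sum the geometric series in $\zeta$. This gives
\begin{equation}\label{eq:step1}
\ex P(x')=(1+O(\zeta_0))\mu_0,\qquad\Lq{P(x')-\mu_0}=O\big(\zeta_0\mu_0+\sqrt{q\mu_0\mu_*}+R\big).
\end{equation}

\begin{step}\emph{The schedule.}\end{step}

There will be rounds $0,1,\dots,m$. Before each round, every vertex is \emph{asleep}, \emph{awake} or \emph{covered}, and initially all are asleep. Ideally, in each round a sleeping vertex wakes up with probability $\sigma$, and an awake vertex is covered with probability $\alpha$. A sleeping vertex would then be awake $s$ rounds later with probability $b_s$, where
\begin{equation}\label{eq:b}
b_0:=0,\qquad b_{s+1}:=\rho b_s+\sigma(1-\alpha)^s.
\end{equation}
Explicitly, $b_s=\frac{\sigma}{\alpha-\sigma}(\rho^s-(1-\alpha)^s)$. Thus $\sigma\rho^{s-1}\le b_s\le\rho^s$ for $s\ge1$. Moreover, $\alpha\sum_{s\ge0}b_s=1$ and $\alpha\sum_{s>m}b_s\le2\rho^m\le\gamma/4$.

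For $0\le t\le m$ and $j\ge2$, let
\[
c_1(t):=\alpha,\qquad c_j(t):=\beta\rho^{-2t}\Lambda^{-10(j-1)},\qquad\theta_1(t):=\frac{\gamma}{20m^2\rho^t},\qquad\theta_j(t):=\frac1m.
\]
Then $\theta_1(t)\le1/m$ and $c_2(t)\le81\Lambda^{-10}$. Since $\beta\le\gamma^2$ and $m=O(\Lambda)$, for all $j\ge1$ and $k\le t$ we have
\begin{equation}\label{eq:ratios}
c_{j+1}(t)/c_j(t)=O(\theta_j(t)^2\Lambda^{-6})\qquad\text{and}\qquad c_2(k)=O(\theta_j(t)\Lambda^{-6}).
\end{equation}
Let $w:=\sum_{t=0}^m\alpha b_t\eul^{-m\theta_1(t)}$, so that $w\ge1-\gamma/4-\gamma/20\ge1-\gamma/2$. Define
\[
w_t:=\alpha b_t\eul^{-m\theta_1(t)}/w\qquad\text{and}\qquad y_0(e,t):=w_t\,x'(e).
\]
We have $w_0=0$, $w_t\le b_t\le\rho^t$ and $\sum_tw_t=1$. In particular, $P(y_0)=P(x')$.

Round $k$ will turn $y_k$ into $y_{k+1}$. On the edges of time less than $k$, the function $y_k$ will be the indicator of a matching whose vertices are exactly the covered ones. For $t\ge k$, let $\phi_{k,t}(v)$ be $b_{t-k}$, $(1-\alpha)^{t-k}$ or $0$ according to whether $v$ is asleep, awake or covered before round $k$. For all $k\le t\le m$ and all vertex sets $T$ of size $j\in[r]$, we will maintain
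\begin{equation}\label{eq:inv}
\deg_{k,t}(T):=\sum_{e\supseteq T}y_k(e,t)\ \le\ B_{k,t}(T):=c_j(t)\,\eul^{-(t-k)\theta_j(t)}\prod_{v\in T}\phi_{k,t}(v).
\end{equation}
This implies $\deg_{y_k}(v)\le1$ for all $v$, because $\alpha\sum_{t\ge k}\phi_{k,t}(v)$ is at most $1$ and vanishes for covered $v$.

Let us check~\eqref{eq:inv} for $k=0$. The case $t=0$ is trivial, and the case $j=1$ follows from $\deg_{x'}(v)\le w$. For $j\ge2$ and $t\ge1$ we have
\[
B_{0,t}(T)\ge\eul^{-1}\sigma^{j-1}b_t\,\beta\rho^{(j-3)t}\Lambda^{-10(r-1)}.
\]
Since $\gamma/9\le\rho^t\le1$ and $\Lambda$ is large, \eqref{eq:sparse} shows that this is at least $w_t\deg_{x'}(T)$.

\begin{step}\emph{One round.}\end{step}

Fix $0\le k\le m$ and the history before round $k$, assume~\eqref{eq:inv}, and write $y:=y_k$. Let $a(e):=y(e,k)$. By~\eqref{eq:inv}, edges with $a(e)>0$ contain only awake vertices, and Lemma~\ref{lem:bite} applies with $c=c_2(k)$. Take an $a$-bite $\cN$ and declare its vertices covered. Independently, wake each sleeping vertex with probability $\sigma$. We say that changing the coin of a sleeping vertex affects that vertex. Then Lemma~\ref{lem:bite}(c) remains true for all the variables of the round together.

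For $t>k$ and a vertex $v$ that was not covered before the round, define
\[
u_t(v):=\begin{cases}\phi_{k+1,t}(v)/b_{t-k}&\text{if $v$ was asleep,}\\
\ind[v\notin V(\cN)]/(1-\deg_a(v))&\text{if $v$ was awake.}\end{cases}
\]
Then $\ex u_t(v)=1$, by~\eqref{eq:b} in the first case. Also $u_t(v)\le1/\sigma$, and
\begin{equation}\label{eq:phi}
u_t(v)\phi_{k,t}(v)\le\phi_{k+1,t}(v).
\end{equation}
Write $u_t^W:=\prod_{v\in W}u_t(v)$. Lemma~\ref{lem:bite}(a) gives $\ex[u_t^W]=1+O(c_2(k))$ for $|W|\le r$. Let $y'$ vanish wherever $y$ does, and elsewhere put
\[
y'(e,t):=\begin{cases}y(e,t)&\text{if }t<k,\\ \ind[e\in\cN]&\text{if }t=k,\\ y(e,t)\,u_t^e/\ex[u_t^e]&\text{if }t>k.\end{cases}
\]
Thus $\ex y'=y$. By Lemma~\ref{lem:bite}(a), $\ex[y'^S]=(1+O(c_2(k)))y^S$ for every matching $S$ of size $\ell$, and there is no error if at most one edge of $S$ has time at least $k$. Therefore
\begin{equation}\label{eq:drift}
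\ex P(y')=P(y)+O\big(c_2(k)P_{2,k}(y)\big).
\end{equation}

Now we define the bad events. Let $t>k$, and let $T$ be a set of size $j\in[r]$ with $\deg_{k,t}(T)>0$. Write $\theta:=\theta_j(t)$, $B:=B_{k,t}(T)$ and $X:=\sum_{e\supseteq T}y(e,t)u_t^{e\setminus T}$. Declare the event $X>(1+\theta/2)B$ to be bad. If it does not occur, then \eqref{eq:ratios} and~\eqref{eq:phi} give
\begin{equation}\label{eq:next}
\sum_{e\supseteq T}y'(e,t)\le(1+O(c_2(k)))\,u_t^TX\le\eul^{\theta}u_t^TB\le B_{k+1,t}(T).
\end{equation}

To bound its probability, note that $\ex X\le(1+O(c_2(k)))B\le(1+\theta/4)B$. If $j=r$, then $X$ is constant. Otherwise let $h_v:=\deg_{k,t}(T\cup\{v\})$ for $v\notin T$. By~\eqref{eq:inv} and~\eqref{eq:ratios},
\[
h_v\le\eul B\,c_{j+1}(t)/c_j(t)=O(\theta^2\Lambda^{-6}B)\qquad\text{and}\qquad\sum_vh_v\le rB.
\]
A resampling changes $X$ by $O(\sum_vh_v)$, where the sum is over the affected vertices $v\notin T$. So Lemma~\ref{lem:bite}(c) yields $\V(X)=O(\sum_vh_v^2)=O(\theta^2\Lambda^{-6}B^2)$. By~\eqref{eq:tail}, the bad event has probability $\exp(-\Omega(\Lambda^6))$.

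Only edges in the support of $x'$ have positive weight, and each vertex lies in at most $1/\zeta_0$ of these. Each $u_t(v)$ and each $\ind[e\in\cN]$ is determined by variables within bounded distance in this support. Hence each bad event and each value $y'(f)$ uses at most $\beta^{-O(1)}$ variables, and each variable is used by at most $\beta^{-O(1)}$ bad events.

We also need that positive values of $a$ are not too small. Suppose that $a(e)>0$. For $v\in e$, the factors $u_k(v)$ from the earlier rounds in which $v$ was asleep telescope to at least $(1-\alpha)^m$, and the other factors are at least $1$. The normalising constants multiply to at most $2$. Thus $a(e)\ge w_k\zeta_0(1-\alpha)^{rm}/2\ge\beta^{O(1)}$.

We can therefore fix $d=\beta^{-O(1)}$ with $d\ge1/\zeta_0$ such that, in every round, the bad events are $d$-tame and each ratio $y'^S/y^S$ with $|S|\le L$ and $y^S>0$ is at most $d$ and uses at most $d$ variables. Let $y_{k+1}$ be $y'$, conditioned on no bad event occurring. By~\eqref{eq:next}, the invariant~\eqref{eq:inv} holds for $k+1$.

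After round $m$, the function $y_{m+1}$ is the indicator of a matching in $\cF$. Let $\cM$ be this matching with the times removed, so that $\omega(\cM)=P(y_{m+1})$.

\begin{step}\emph{Spreadness.}\end{step}

We show that every $y_k$ is $O(1)$-spread. Let $\tau:=(1-2\sigma)/(1-\alpha)\ge1$ and $\tilde b_s:=\rho^s-(1-2\sigma)^s$. Then $\tilde b_0=0$ and $\tilde b_{s+1}=\rho\tilde b_s+\sigma(1-\alpha)^s\tau^s$, so $1\le\tilde b_s/b_s\le1/\sigma$ for $s\ge1$. For $t>k$, let $\psi_{k,t}(v):=\tilde b_{t-k}/b_{t-k}$ if $v$ is asleep before round $k$, and $\psi_{k,t}(v):=\tau^{t-k}$ otherwise. Let $\psi_{k,k}(v):=1$. Fix a matching $A\subseteq\cF$ and put
\[
\Psi_k:=y_k^A\prod_{(e,t)\in A\colon t\ge k}\Big(4\prod_{v\in e}\psi_{k,t}(v)\Big).
\]
We claim that, given the history and before the conditioning in round $k$,
\begin{equation}\label{eq:Psi}
\ex\Psi_{k+1}\le(1+O(c_2(k)))^{|A|}\,\Psi_k.
\end{equation}
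We may assume that $y_k^A>0$. The first factor on the right accounts for the normalising constants $\ex[u_t^e]$. A sleeping vertex $v$ in an edge of $A$ of time $t=k+s$ contributes an independent factor with mean
\[
\ex[u_t(v)\psi_{k+1,t}(v)]=\big(\sigma(1-\alpha)^{s-1}\tau^{s-1}+\rho\tilde b_{s-1}\big)/b_s=\psi_{k,t}(v).
\]
Let $A_0$ consist of the edges of $A$ of time $k$, and let $W$ be the set of awake vertices in the edges of $A$ of larger time. The function $z\mapsto\eul^{-z/(2r)}/(1-z)$ is increasing on $[0,\alpha]$, and its value at $\alpha$ is $\eul^{-4\sigma}/(1-\alpha)\le\tau$. Hence Lemma~\ref{lem:bite}(b) gives
\[
\pi(A_0,W)\prod_{v\in W}(1-\deg_a(v))^{-1}\le4^{|A_0|}\tau^{|W|}y_k^{A_0}.
\]
The factor $4^{|A_0|}\tau^{|W|}$ is exactly what the product in the definition of $\Psi$ loses at $A_0$ and $W$ when $k$ increases by one. This proves~\eqref{eq:Psi}.

By~\eqref{eq:HSS}, the conditioning costs a further factor of at most $\exp(3|A|d^{-5})$. Since $c_2(k)=O(\Lambda^{-10})$ and $m=O(\Lambda)$, the factors from all rounds multiply to at most $2^{|A|}$. As $x'$ is $2$-spread and $w_t\le\rho^t$, we conclude that for all $k\le m+1$,
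\[
\ex[y_k^A]\le\ex\Psi_k\le2^{|A|}\ex\Psi_0\le\prod_{(e,t)\in A}16\sigma^{-r}\rho^tx(e).
\]
Taking $k=m+1$ and summing over the times proves~(i).

\begin{step}\emph{Concentration.}\end{step}

Consider round $k$ before the conditioning, with the notation of Step~3. Obtain $\bar y$ from $y$ by adding $1$ to the weight of $(e,k)$ for every candidate $e$. Then $\deg_{\bar y}(v)\le3$ for all $v$. Candidates are sampled edges, so given the history we have $\ex[\bar y^A]\le3^{|A|}y^A$ for all $A$. By Step~4, $\bar y$ is therefore $O(1)$-spread when the history is random too. We claim that
\begin{equation}\label{eq:V}
\V(P(y'))=O(Q_k(\bar y)).
\end{equation}

Let $y''$ be the value of $y'$ after one variable is resampled. Both $y'$ and $y''$ are $O(\bar y)$ in every coordinate, with one exception: if $\xi_g$ was switched from $0$ to $1$, then $y''(g,k)$ may equal $1$. Moreover, $y'$ and $y''$ differ only on edges of time at least $k$ that contain an affected vertex. Let $Z_v:=\sum_f\bar y(f)\partial_fP(\bar y)$, where $f$ ranges over the edges of time at least $k$ that contain $v$. Then
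\[
|P(y')-P(y'')|=O\Big(\sum_{v\text{ affected}}Z_v+\partial_{(g,k)}P(\bar y)\Big),
\]
where the last term is present only in the exceptional case. By Lemma~\ref{lem:bite}(c),
\[
\V(P(y'))=O\Big(\sum_vZ_v^2+\sum_gp(g)\big(\partial_{(g,k)}P(\bar y)\big)^2\Big).
\]
The first sum is at most $3rQ_k(\bar y)$ by the Cauchy--Schwarz inequality, and the second is at most $2Q_k(\bar y)$. This proves~\eqref{eq:V}.

Given the history, apply Lemma~\ref{lem:transfer} to $P(y')$ as in Step~1. Together with Theorem~\ref{thm:BBLM}, \eqref{eq:drift} and~\eqref{eq:V}, it gives
\[
\Lq{P(y')-P(y)}^*=O\Big(c_2(k)P_{2,k}(y)+\zeta_0P(y)+\sqrt{q\Lh{Q_k(\bar y)}}\Big).
\]
Now take the $L^q$-norm over the history. By Lemma~\ref{lem:moments} and $c_2(k)\rho^{2k}=\beta\Lambda^{-10}$,
\begin{equation}\label{eq:round}
\Lq{P(y_{k+1})-P(y_k)}=O\big((\beta\Lambda^{-10}+\zeta_0)\mu_0+\rho^{k/2}\sqrt{q\mu_0\mu_*}+R\big).
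\end{equation}
If $\ell=1$, then $P_{2,k}=0$ and the term $\beta\Lambda^{-10}$ is absent.

We use~\eqref{eq:round} only for $k<k_0:=\min\{m+1,\lceil\sigma^{-1}\log(2+\mu_0/R)\rceil\}$. If $k_0\le m$, then $\rho^{k_0}\mu_0\le R$. The remaining rounds do not change weights of time less than $k_0$, so Lemma~\ref{lem:moments} gives
\[
\Lq{P(y_{m+1})-P(y_{k_0})}\le\Lq{P_{1,k_0}(y_{m+1})}+\Lq{P_{1,k_0}(y_{k_0})}=O(R).
\]
Adding these bounds to~\eqref{eq:step1}, we obtain
\[
\Lq{\omega(\cM)-\mu_0}=O\big(m(\beta\Lambda^{-10}+\zeta_0)\mu_0+\sqrt{q\mu_0\mu_*}+R\log(2+\mu_0/R)\big),
\]
again without the term $\beta\Lambda^{-10}$ if $\ell=1$. Since $m=O(\Lambda)$ and $\zeta_0\le\beta^{10rL}$, this proves~(iii).

Finally, \eqref{eq:drift} and the first parts of Lemmas~\ref{lem:transfer} and~\ref{lem:moments} show that each round changes $\ex P(y_k)$ by $O((\beta\Lambda^{-10}+\zeta_0)\mu_0)$. With~\eqref{eq:step1}, this gives $\ex\,\omega(\cM)=(1\pm\beta)\mu_0$. Taking for $\omega$ the indicator function of a single matching proves~(ii).
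\end{proof}

We now deduce the other two theorems and show that the second is sharp.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For small $\eta$, Theorem~\ref{thm:main} applies with $L=1$, $\gamma=\eta/4$, $\beta=\gamma^2$ and $x\equiv(1-\gamma)/\Delta$. For $\omega\in\cW$, let $\mu:=\omega(E(\cH))/\Delta$ and $q:=c\eta^2\mu/\max_e\omega(e)$. Then $q\ge\log10>2$, $\mu_0=(1-\eta/4)\mu$ and $R=c\eta^2\mu$. If $c$ and $\eta_0$ are small, the bound in~(iii) is at most $\eta\mu/4$. So $|\omega(\cM)-\mu_0|\le3\eta\mu/4$ with probability at least $1-3^{-q}$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
By~\eqref{eq:region} we have $\eps<\delta/2$. If $D=\Delta$, choose $\eps'$ with $\eps<\eps'<\delta/\max\{2,r-1\}$, and let $\gamma:=\Delta^{-\eps'}$, $\beta:=\gamma^2$ and $x\equiv(1-\gamma)/\Delta$. Otherwise $r\ge4$, and we let $\gamma:=\Delta^{-\delta/(2r)}/2$, $\beta:=\Delta^{-\delta/2}$ and $x\equiv1/D$. In both cases $\beta\le\gamma^2$, and $\beta\gamma^{\max\{r-3,0\}}$ exceeds $\Delta^{-\delta}$ by a power of $\Delta$. So Theorem~\ref{thm:main} applies.

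Let $\omega\in\cW_\ell$ and $q:=\Delta^\kappa$. We have $\mu_0=(1+o(\Delta^{-\eps}))\omega(E(\cH))/D^\ell$, and $\mu_*=O(\Delta^{-\delta}\mu_0)$ by~\eqref{eq:heavy}. Hence the bound in~(iii) is
\[
O\big(\beta+\Delta^{(\kappa-\delta)/2}+\Delta^{L\kappa-\delta}\log\Delta\big)\mu_0,
\]
which is $o(\Delta^{-\eps}\mu_0)$ by~\eqref{eq:region}. Thus $\omega$ violates~\eqref{eq:goal} with probability at most $3^{-q}$, and there are at most $L\eul^q$ functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\cH$ be the disjoint union of $N:=\lceil2L\Delta^\delta\rceil$ stars, each consisting of $\Delta$ edges that pairwise meet only in its centre. Then $\Delta(\cH)=\Delta$ and $\Delta^c(\cH)=1$.

Suppose first that $\kappa>\delta-2\eps$. By decreasing $\eps$ we may assume that $0<\delta-2\eps<\kappa$. Let $\cW_1$ consist of the constant function $1$ and $\lfloor\exp(\Delta^\kappa)\rfloor-1$ independent random functions. Each random function is the indicator of a set obtained by choosing a uniformly random half of every star independently. All these functions satisfy~\eqref{eq:heavy}. A matching $\cM$ satisfying~\eqref{eq:goal} is non-empty, and it has $\omega(\cM)\le(1+3\Delta^{-\eps})|\cM|/2$ for each random function $\omega$.

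Fix a matching $\cM$ of size $n\in[N]$. Then $\omega(\cM)$ is binomial with parameters $n$ and $1/2$, so it takes each value $j\in\{0,\dots,n\}$ with probability at least $\exp(-4(j-n/2)^2/n)/(n+1)$. Hence each $\omega$ violates the above inequality with probability at least $\exp(-O(\Delta^{\delta-2\eps}))$. There are only $(\Delta+1)^N$ matchings, so with positive probability all of them are ruled out.

Suppose now that $(\delta-\eps)/L<\kappa\le\delta-2\eps$. Choose $\kappa'$ with $(\delta-\eps)/L<\kappa'<\kappa$, and let $s:=\lceil\Delta^{\kappa'}\rceil$ and $h:=\frac12\binom NL\Delta^{-\delta}$. Let $\omega_0$ be the indicator function of the matchings of size $L$, so that $\omega_0(E(\cH))=\binom NL\Delta^L$. For each matching $A$ of size $s$, let $\omega_A(S):=\omega_0(S)+h\ind[S\subseteq A]$. For $j\in[L]$,
\[
\|\omega_0\|_j\le\|\omega_A\|_j\le\frac LN\binom NL\Delta^{L-j}+hs^{L-j}\le\omega_0(E(\cH))\Delta^{-j-\delta}.
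\]
So these functions satisfy~\eqref{eq:heavy}, and there are at most $1+(N\Delta)^s\le\exp(\Delta^\kappa)$ of them. Let them form $\cW_L$. If $\cM$ satisfies~\eqref{eq:goal}, then $|\cM|=\Omega(N)$ by the estimate for $\omega_0$, so we can choose $A\subseteq\cM$. Now
\[
h\binom sL=\omega_A(\cM)-\omega_0(\cM)\le\frac{2h}{D^L}\binom sL+2\Delta^{-\eps}\binom NL.
\]
This gives $\binom sL=O(\Delta^{\delta-\eps})$, contrary to the choice of $\kappa'$.
\end{proof}

\section{Applications}\label{sec:apps}

We revisit two of the examples in~\cite{EGJ} to show what the new bounds give.

\subsection{Pseudorandom Steiner systems}
A \emph{partial $(n,k,t)$-Steiner system} is a $k$-graph on $[n]$ in which any two edges share fewer than $t$ vertices. Call a $k$-graph $F$ with at least one edge \emph{admissible} if it has the same property, and any $j\ge1$ of its edges span more than $j(k-t)$ vertices. Let $\mathrm{inj}(F,\cS)$ be the number of labelled copies of $F$ in $\cS$.

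In~\cite{EGJ}, almost complete systems are found in which these counts are as in a random $k$-graph, up to a factor $1\pm n^{-\eps}$ with a small unspecified $\eps>0$. We obtain explicit exponents, and at the same time we control all $2^n$ induced subgraphs. In this subsection, implicit constants depend on $k$, $t$ and $v$.

\begin{theorem}
Fix $2\le t<k\le v$. Let $r:=\binom kt$, $\gamma:=n^{-(k-t)/(r-1)}\log^{6r}n$ and $p:=(1-\gamma)/\binom{n-t}{k-t}$. For large $n$ there is a partial $(n,k,t)$-Steiner system $\cS$ in which every set $X\subseteq[n]$ spans $p\binom{|X|}{k}+O(n^{(t+1)/2})$ edges, and
\[
\mathrm{inj}(F,\cS)=\big(1+O(\gamma^2+n^{-1/2})\big)\,p^{|E(F)|}n^{|V(F)|}
\]
for every admissible $F$ with at most $v$ vertices.
\end{theorem}

\begin{proof}
Let $\cH$ have vertex set $\binom{[n]}t$ and an edge $\binom Kt$ for every $k$-set $K\subseteq[n]$. Its matchings correspond to the partial Steiner systems. Let $x\equiv p$ and $\beta:=\gamma^2$. Suppose that $T$ consists of $j\ge2$ vertices of $\cH$ whose union has size $s\le k$. Then $\deg_x(T)=O(n^{t-s})$. By the convexity of $s\mapsto\binom st$,
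\[
\max\{2,j-1\}\le\binom st-1\le\frac{(s-t)(r-1)}{k-t},
\]
so $\gamma^{\max\{2,j-1\}}\ge n^{t-s}\log^{12r}n$. Thus \eqref{eq:hyp} holds. Apply Theorem~\ref{thm:main} with a constant $L\ge\binom vk$ so large that $\beta^L\le n^{-t}$.

For $X\subseteq[n]$, apply~(iii) with $q=n$ to the indicator function of the $k$-subsets of $X$. Here $\mu_0=O(n^t)$ and $\mu_1=1$, so the estimate for $X$ fails with probability at most $3^{-n}$.

For an admissible $F$ with $\ell$ edges we use, as in~\cite{EGJ}, the clean $\ell$-tuple weight function that counts the labelled copies of $F$ with a given edge set. It has $\mu_0=(1+O(1/n))p^\ell n^{|V(F)|}$. For $j\in[\ell]$, admissibility gives $\mu_j=O(p^{\ell-j}n^{|V(F)|-j(k-t)-1})=O(\mu_0/n)$. By~(iii) with $q=2$, the deviation has $L^2$-norm $O(\gamma^2+n^{-1/2})\mu_0$. Since there are only $O(1)$ choices of $F$, Markov's inequality and a union bound finish the proof.
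\end{proof}

\subsection{Rainbow matchings}
Consider a proper edge-colouring of $K_{n,n}$. Adding to each edge its colour as a third vertex gives a $3$-graph with maximum degree $n$ and codegrees at most $1$, whose matchings are the rainbow matchings. Theorem~\ref{thm:main} applies with $\gamma=n^{-1/2}\log^{15}n$, $\beta=\gamma^2$ and $x\equiv(1-\gamma)/n$. Let $\cE$ be a non-empty family of at most $\eul^n$ edge sets, and take $q=2+\log|\cE|$ in~(iii). We obtain a rainbow matching $M$ with
\[
|M\cap E'|=\frac{|E'|}{n}+O\big(\sqrt n\log^{15}n+\sqrt{n\log|\cE|}\big)\quad\text{for all }E'\in\cE.
\]
Thus the error is $n^{1/2+o(1)}$ for polynomially many sets, and it is still $o(n)$ for $\exp(o(n))$ sets.

\end{document}
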